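# The Threshold for Rectified Traveling-Wave Chemotaxis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adaptation can carry a chemotactic cell against a traveling chemical wave. The conditions for this rectification are found here in Goldstein's model without assuming weak chemotaxis or a particular waveform. A cell can advance only if its response falls below an explicit critical value. For concave adaptation functions this gives a necessary and sufficient condition for a rectifying wave to exist. For linear ones, the largest flux grows as the cube of the distance from threshold. For log-concave ones there is an exact minimum wave speed, which depends on the cell's memory only through its mean delay. An experimental test is suggested.

---

Starving amoebae of *Dictyostelium discoideum* gather by following waves of cyclic AMP back to their source. This is puzzling, because the back of each wave pulls a cell in the wrong direction, and a cell of fixed sensitivity is on balance swept along. Tracking experiments [1] suggested that the cells avoid this by losing sensitivity as the front passes.

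Höfer *et al.* [2] showed that such adaptation can reverse the drift. Goldstein [3] reduced the mechanism to a single relaxation time and a response that decreases with concentration. To first order in the ratio $S$ of cell speed to wave speed, he found the flux to be proportional to the area of a hysteresis loop. His computations for one waveform showed that the range of rectifying adaptation times narrows as $S$ grows.

Later work has treated kinetic models [4], fixed delays in fast waves [5], cellular memory in microfluidic waves [6,7], and drift reversal of bacteria and colloids [8–10]. The direction of drift has been obtained there by expansion, simulation or experiment. We know of no criterion that covers all waveforms at finite $S$, where the cell's own motion distorts the signal that it sees.

Such criteria are proved here. First, rectification is shown to require that the response drop below a critical value, which locates the exact threshold in $S$ for concave adaptation. Second, the largest flux attainable near that threshold is found, with its constant. Third, a minimum wave speed is obtained for arbitrary memory kernels. Finally, two examples show that the hypotheses matter: strongly convex adaptation and strong random motion can each defeat the threshold.

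Let a cell at $x(t)$ move in a wave $c(z)$, $z=x+vt$, according to [3]

$$\dot x=r\,c'(z),\qquad \tau\dot r=f(c)-r,\qquad r(0)>0. \tag{1}$$

We allow every $C^2$ profile of period $\lambda$ with $0\le c\le c_0$. The adaptation function $f$ is $C^1$, nonnegative, nonincreasing and not constant. Write $f_0=f(0)$, $f_1=f(c_0)$ and $M=\max|f'|$. With $k=2\pi/\lambda$ and $\omega=kv$, the variables of Ref. [3] are $C=c/c_0$, $R=r/f_0$, $F=f/f_0$ and

$$\Omega=\omega\tau,\qquad S=f_0c_0k/v. \tag{2}$$

The flux is $J=\limsup_{t\to\infty}x(t)/vt$, and rectification means $J>0$.

To bound $J$ it suffices to study *cycles*, meaning periodic orbits on which $z$ advances by $\lambda$ in each period. Time averages along any trajectory yield an invariant measure on the cylinder $(z \bmod\lambda,\,r)$, with flux $J$ and supported where $r\ge\liminf r(t)$. Almost every point is recurrent, and recurrent orbits of a $C^1$ flow on an annulus are fixed points or closed curves (Poincaré–Bendixson [11]). A simple closed curve winds at most once around the cylinder, and orbits with winding number $0$ or $-1$ have negative flux. So if $J>0$, there is a cycle with flux at least $J$ on which $r\ge\liminf r(t)$.

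In the proofs we measure time in $\tau$, length in $v\tau$, response in a unit $r_*$ to be chosen, and concentration in $v^2\tau/r_*$. Then $v=\tau=1$ and $k=\omega=\Omega$, and a slope $|f'|$ becomes $v^2\tau|f'|/r_*^2$. The velocity $u=\dot x$ and the concentration seen by the cell obey $\dot c=c'(1+u)$, so

$$r\dot c=u(1+u). \tag{3}$$

Angle brackets denote time averages. A cycle has $J=\langle u\rangle$ and period $2\pi/[\Omega(1+J)]$, so averaging (3) gives

$$J=\frac{S}{2\pi}\oint R\,dC-\frac{\langle (u-J)^2\rangle}{1+J}. \tag{4}$$

The area law of Ref. [3] is thus an upper bound at every $S$. The question is when the second term must win.

A sufficient condition for rectification comes from weak waves, $c=\bar c+a\cos kz$. We derive it in physical units and with two generalizations needed later. We add a noise $\sqrt{2D}\,dW$ to $dx$, and we take

$$r(t)=\int_0^\infty f\big(c(z(t-s))\big)\,K(ds), \tag{5}$$

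where $K$ is a probability measure with mean $\tau$. Apart from a transient, Eq. (1) is the case of exponential $K$. Here $u=rc'$, and averages include the noise.

Since $e^{inkz}$ is bounded, Itô's formula gives $\langle e^{inkz}\rangle=-\langle ue^{inkz}\rangle/(v+inkD)$ for $n\ne0$. As $u=-akf(\bar c)\sin kz+O(a^2)$, it follows that $\langle e^{2ikz}\rangle=O(a)$, and then that

$$\langle\sin kz\rangle=\frac{akvf(\bar c)}{2(v^2+k^2D^2)}+O(a^2).$$

Over a time $s$, $z$ changes by $vs+O(as)$ plus an independent Gaussian increment. Hence

$$\langle\sin kz(t)\cos kz(t-s)\rangle=\tfrac12e^{-Dk^2s}\sin\omega s+O(a+as).$$

Expanding $f$ about $\bar c$ in $\langle rc'\rangle$ now gives, for every initial condition,

$$J=\frac{a^2k^2}{2v^2}\left[v^2\tau_e|f'(\bar c)|-\frac{f(\bar c)^2}{1+k^2D^2/v^2}\right]+o(a^2), \tag{6}$$

$$\tau_e=\frac1\omega\int_0^\infty e^{-Dk^2s}\sin\omega s\,K(ds).$$

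The first term generalizes the leading harmonic in Ref. [3], and the second is the stochastic Stokes drift [12]. For the model (1), $D=0$ and $\tau_e=\tau/(1+\Omega^2)$. We keep $D=0$ until noise is discussed at the end.

Equation (6) says nothing about large or steep waves, which might do better. Our main result limits what they can do.

**(I)** *For any adaptation function, waveform and initial condition in Eq. (1), $J>0$ implies*

$$\liminf_{t\to\infty}r(t)<r_c\equiv v\left(\frac{\tau M}{1+\Omega^2}\right)^{1/2}. \tag{7}$$

*If $F$ is concave, or more generally steepest at $C=1$, a rectifying waveform exists if and only if*

$$S<S_c\equiv\frac{\Omega}{1+\Omega^2}\,\frac{|F'(1)|}{F(1)^2}. \tag{8}$$

The second statement follows from the first. Under its hypothesis, (8) is equivalent to $f_1<r_c$. This is necessary because $\liminf r\ge f_1$, and sufficient by (6) with $\bar c=c_0-a$. Letting $f_1$ approach $r_c$ also shows that the constant in (7) is the best possible.

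To prove (7) we complete a square with a multiplier, as in the theory of dissipative systems [13]. For any $\chi>0$, Eq. (3) gives

$$u-\chi\dot c=\Big(1-\frac\chi r\Big)u-\frac\chi r\,u^2\le\frac{(r-\chi)^2}{4r\chi}. \tag{9}$$

We seek a function $\chi(t)$ for which $\langle\chi\dot c\rangle$ is negative enough to cancel the right side.

Choose $r_*=r_c$, so that $|f'|\le m\equiv1+\Omega^2$. Suppose that a cycle has $J>0$ and $r\ge1$. With $\bar r=\langle r\rangle$, define

$$w=r-f=-\dot r,\qquad G=\frac{f+\Omega^2\bar r}{m},\qquad \xi=r-G=\frac{w+\Omega^2(r-\bar r)}{m}.$$

The period is less than $2\pi/\Omega$, and $\langle w(r-\bar r)\rangle=0$. Wirtinger's inequality, which here is immediate from the Fourier series of $r$, therefore gives

$$N\equiv\langle\xi(w-\xi)\rangle=\frac{\Omega^2}{m^2}\big\langle\dot r^2-\Omega^2(r-\bar r)^2\big\rangle\ge0. \tag{10}$$

For weak waves $r-2\xi$ would serve as the multiplier, but for strong waves it can be negative. We therefore truncate it:

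$$h=\tfrac12(r-1/r),\qquad \eta=\min(\xi,h),\qquad \epsilon=\xi-\eta\ge0,$$

$$p=r-2\eta=\max(2G-r,\,1/r).$$

These are periodic Lipschitz functions of time. We now compute $\langle p\dot G\rangle$, using $\dot G=-w-\dot\xi$.

Integration by parts gives $\langle r\dot G\rangle=-\langle w\xi\rangle$. We have $\eta=h$ where $\epsilon>0$, and $\dot\epsilon=0$ almost everywhere else, so

$$\langle\eta\dot\xi\rangle=\langle\eta\dot\epsilon\rangle=\langle h\dot\epsilon\rangle=\tfrac12\langle\epsilon w(1+r^{-2})\rangle.$$

Combining these,

$$\langle p\dot G\rangle=-\langle w\xi\rangle+2\langle\eta w\rangle+2\langle\eta\dot\xi\rangle=\langle w\xi\rangle-\langle\epsilon w(1-r^{-2})\rangle.$$

Since $f\ge0$ we have $w\le r$, and hence $\epsilon w(1-r^{-2})\le2\epsilon h=2\epsilon\eta$. Also $\langle w\xi\rangle=N+\langle(\eta+\epsilon)^2\rangle$. Therefore

$$\langle p\dot G\rangle\ge\langle\eta^2\rangle+\langle\epsilon^2\rangle+N. \tag{11}$$

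It remains to allow for the variable slope of $f$. Let $\theta=|f'(c)|/m\in[0,1]$, so that $\dot G=-\theta\dot c$, and take

$$\chi=(1-\theta)\hat G+\theta p,\qquad \hat G=\max(G,1).$$

The first term depends on time only through $c$, so it contributes nothing to $\langle\chi\dot c\rangle$. Thus $\langle\chi\dot c\rangle=-\langle p\dot G\rangle$.

Moreover, $\hat G$ lies between $r$ and $p$. If $\epsilon=0$, then $G\ge(r+1/r)/2\ge1$ and $\hat G=(r+p)/2$. If $\epsilon>0$, then $G<r$ and $p=1/r\le\hat G\le r$. So $\chi$ also lies between $r$ and $p$, which gives

$$|r-\chi|\le2|\eta|,\qquad r\chi\ge1. \tag{12}$$

Averaging (9) and using (10)–(12),

$$J\le\langle\eta^2\rangle-\langle p\dot G\rangle\le-\langle\epsilon^2\rangle-N\le0.$$

This contradiction proves (I).

Equation (8) is the exact form of the resonance noted in Ref. [3]. The adaptation times for which some wave rectifies fill a single interval $\Omega_-<\Omega<\Omega_+$, with $\Omega_-\Omega_+=1$. The interval closes at $\Omega=1$ when $S=|F'(1)|/2F(1)^2$.

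For the choice $F=1-C$ of Ref. [3], $S_c$ is infinite, so a suitable wave rectifies at every $S$ and $\Omega$. Any such wave must, however, drive $R$ below $[\Omega/S(1+\Omega^2)]^{1/2}$.

The proof extends to several adaptation times. Let $r=\sum_j\mu_jr_j$ and $\tau_j\dot r_j=f-r_j$, with positive weights summing to one. Then $\tau_e=\sum_j\mu_jt_j$, where $t_j=\tau_j/(1+\omega^2\tau_j^2)$. We claim that *no cycle is rectified if* $f_1^2\ge v^2\tau_eM$. For concave $f$ this is sharp by (6).

To see this, choose units with $v=\tau_e=M=1$, so that each $r_j\ge1$, and suppose that $J>0$. Construct $\eta_j$ and $\chi_j$ from $r_j$ as above, with $\Omega=\omega\tau_j$ and $\theta=|f'|$. Then $\tau_j\dot G_j=-t_j\theta\dot c$, and (11) becomes $\langle\chi_j\dot c\rangle\le-\langle\eta_j^2\rangle/t_j$. For $\chi=\sum_j\mu_j\chi_j$, the Cauchy–Schwarz inequality and (12) give $r\chi\ge1$ and $(r-\chi)^2/4\le\sum_j\mu_j\eta_j^2/t_j$. Equation (9) again yields $J\le0$.

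The terms discarded in the proof of (I) also determine how much flux is available just inside the threshold.

**(II)** *Fix $\Omega$ and a linear $F$ with $F(1)>0$, and let $S_c/S=1+\delta$. As $\delta\to0^+$, the supremum of the flux in Eq. (1) over all waveforms and initial conditions is*

$$J_{\max}=\frac{1+o(1)}{54}\left(\frac{\Omega}{1+\Omega^2}\right)^2\delta^3. \tag{13}$$

Choose $r_*=f_1$, so that $f,r\ge1$ and $\dot G=-(1+\delta)\dot c$. Consider any sequence of rectified cycles with $\delta\to0$. Putting $\chi=p$ in (9), and using (11) and $rp\ge1$, we get

$$0<(1+\delta)J\le\delta\langle\eta^2\rangle-E-\langle\epsilon^2\rangle-N, \tag{14}$$

$$E=\Big\langle\eta^2\Big(1-\frac1{rp}\Big)\Big\rangle,\qquad rp=\max(G^2-\xi^2,\,1).$$

Since $\eta^2\le\xi^2$, each of $E$, $\langle\epsilon^2\rangle$ and $N$ is at most $\delta\langle\xi^2\rangle$.

Let $\nu=\Omega(1+J)$ be the frequency of the cycle, and let $\hat r_n$ be the Fourier coefficients of $r$. The bound on $N$ reads

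$$\Omega^2\sum_{n\ge1}(n^2\nu^2-\Omega^2)|\hat r_n|^2\le\delta\sum_{n\ge1}(n^2\nu^2+\Omega^4)|\hat r_n|^2.$$

So $\nu\to\Omega$, and the harmonics $n\ge2$ carry a vanishing fraction of $\langle\dot r^2\rangle$. Let $A$ be the amplitude and $\phi$ the phase of the first harmonic of $f=r+\dot r$. Then

$$\frac{f-\bar r}{A}\to\cos\phi,\qquad \frac\xi A\to\frac\Omega m\sin\phi,\qquad \frac\eta A\to\frac\Omega m\sin\phi$$

in mean square, and almost everywhere along a subsequence.

The constraint $f\ge1$ now forces $\liminf(\bar r-1)/A\ge1$. Consequently

$$\liminf\frac{G-1}{A}\ge1+\frac{\cos\phi}{m}>\frac{\Omega|\sin\phi|}{m}.$$

For almost every $\phi$ we thus eventually have $G-1>|\xi|$, and hence $rp\ge1+2(G-1)$.

The amplitude $A$ is bounded. If it had a nonzero limit point, Fatou's lemma would contradict $E\le\delta\langle\xi^2\rangle$. So $A\to0$, and Fatou's lemma then gives $\liminf E/A^3\ge\Omega^2/m^2$. Equation (14) becomes

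$$J\le\frac{\Omega^2A^2}{2m^2}\big[(1+o(1))\,\delta-(2-o(1))A\big].$$

The maximum over $A$ lies at $A\simeq\delta/3$ and equals (13).

A sinusoid with peak $c_0$ and $A=\delta/3$ attains this value, by (6). The error in (6) is $O(a^4)$ in this case. Indeed, for small $a$ the cycle is the fixed point of a smooth contracting period map, and $J$ is even in $a$ at fixed $\bar c$. This proves (II).

Leaving the wavelength free in (8) gives a minimum wave speed. That conclusion holds for a wider class of adaptation functions, and it does not depend on exponential relaxation.

**(III)** *Let $r$ obey (5) with any kernel of mean delay $\tau$ and any Lipschitz initial history, and let $f_1>0$. If $v^2\tau\max|f'/f|\le f_1$, then $J\le0$ for every wave with $0\le c\le c_0$ and bounded gradient, periodic or not. If $f$ is log-concave, a rectifying wave exists if and only if*

$$v>v_c=\frac{f(c_0)}{\sqrt{\tau|f'(c_0)|}}. \tag{15}$$

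For log-concave $f$ the maximum of $|f'/f|$ lies at $c_0$, so the first statement makes (15) necessary. It is sufficient by (6), because $\tau_e\to\tau$ as $\omega\to0$.

To prove the first statement choose $r_*=f_1$, so that $f,r\ge1$ and $|f'|\le f$. Define

$$Q=f\dot c=y\,u(1+u),\qquad y=f/r,\qquad q=-df/dt.$$

Then $\langle Q\rangle=0$, and $q$ lies between $0$ and $Q$. By (5),

$$w=r-f=\int_0^\infty K\big((s,\infty)\big)\,q(t-s)\,ds,$$

and the weight in this integral has total mass $\tau=1$. As with Zames–Falb multipliers [14], we exploit the fact that averaging cannot increase the mean of a convex function. Take

$$\Phi(X)=\begin{cases}X/2-\tfrac14\ln(1+2X),&X\ge0,\\ X^2/2,&X<0,\end{cases}$$

which is convex with its minimum at zero. Jensen's inequality gives $\langle\Phi(w)\rangle\le\langle\Phi(q)\rangle\le\langle\Phi(Q)\rangle$. It therefore suffices to prove the pointwise bound

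$$u\le\Psi(Q)+\Phi(w),\qquad \Psi(X)=X-\Phi(X), \tag{16}$$

since its average gives $J\le0$.

The function $\Psi$ is increasing. With $w_\pm=\max(\pm w,0)$, the bounds $f,r\ge1$ imply $1/(1+w_+)\le y\le1+w_-$. Replacing $u$ by $-1-u$ leaves $Q$ unchanged, so we may assume $u\ge-1/2$. There are two cases.

If $u\ge0$, then $Q\ge Q_0=u(1+u)/(1+w_+)$. For $u>0$,

$$\frac{d}{du}\big[u-\Psi(Q_0)\big]=1-\frac{B(Q_0)}{B(u)},\qquad B(X)=\frac{X(1+X)}{1+2X}.$$

Here $B$ is increasing, and $Q_0<u$ exactly when $u<w_+$. So $u-\Psi(Q_0)$ is largest at $u=w_+$, where it equals $\Phi(w_+)\le\Phi(w)$. This gives (16).

If $u=-s<0$, put $Y=1+w_-$, so that $Q\ge-Ys(1-s)$. Then

$$2[\Psi(Q)+\Phi(w)-u]\ge(w_--s)^2+s^2\big[2Y-1-Y^2(1-s)^2\big].$$

When $Y(1-s)\le1$, the last bracket is nonnegative. Otherwise $w_--s>sw_-$, while the bracket is at least $-w_-^2$. Either way (16) holds, and (III) is proved.

Some restriction on the shape of $f$ is needed for weak waves to decide the threshold. Consider Eq. (1) with $F=1/(1+\kappa C)$, the fraction of unoccupied receptors. After a shift and a choice of units, $f=b/c$ on $1\le c\le\Lambda=1+\kappa$, with $b=f_0c_0/(\kappa v^2\tau)$. By (6), weak sinusoids rectify only if $b<1$. By (III), no wave rectifies if $b\ge\Lambda$.

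Strong waves fill most of this gap. Any smooth periodic signal $c(t)$ with $r\dot c>-1/4$ arises from a wave: solve (3) for $u>-1/2$ and set $z=\int(1+u)\,dt$. Start from $c=1$ and $r\simeq b$, and raise $c$ linearly to $\Lambda$ in unit time. Then $r\ge b/e$ during the rise, up to an arbitrarily small error, so the cell gains at least the distance $u_*$ defined by $u_*(1+u_*)=b(\Lambda-1)/e$.

Next lower $c$ back to $1$ over a time $L$. As $L\to\infty$, the distance lost tends to $\int f\,dc=b\ln\Lambda$, and $r$ returns to $b$. Rounding the corners changes these distances arbitrarily little. A rectified cycle therefore exists whenever

$$b<\frac{(\Lambda-1)/e-\ln\Lambda}{(\ln\Lambda)^2}. \tag{17}$$

For large $\Lambda$ the weak-wave criterion fails by an unbounded factor, while the bound in (III) is correct to within a factor $O(\ln^2\Lambda)$.

Random motion can also defeat the threshold. For exponential $K$ we have $\tau_e=\tau/[(1+Dk^2\tau)^2+\Omega^2]$. With $d=D/v^2\tau$, the bracket in (6) is positive exactly when

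$$\frac{v^2\tau|f'|}{f^2}>1+\Omega^2+\frac{d(2-d)\,\Omega^2}{1+d^2\Omega^2}. \tag{18}$$

For $d<2$, noise raises the threshold of a weak wave, in line with the expectation of Ref. [3]. For $d>2$ it lowers the threshold. With concave $F$ there is then a range of $S$ above $S_c$ in which diffusing cells are rectified, although by (I) no waveform rectifies deterministic ones.

A delayed, decreasing response is thus not enough for rectification. If the cell retains any sensitivity at the peak concentration, the wave must also be fast enough, and no choice of shape can make up for this. For a prescribed waveform our conditions are necessary but need not be sufficient. The exact threshold for general convex $f$, and the analogue of (I) with weak noise, remain open.

These predictions could be tested with microfluidic waves [6,7] by reducing speed and wavelength together. This keeps $\Omega$ and the signal at a fixed point unchanged, so the first-order theory predicts that the drift keeps its sign. For concave adaptation, Eq. (8) predicts instead that rectification is lost for every waveform by the time $v$ falls to $v_c\sqrt{1+\Omega^2}$. Measuring this speed with weak waves at several frequencies would give both $\tau$ and $f^2/|f'|$.

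---

[1] D. Wessels, J. Murray, and D. R. Soll, Cell Motil. Cytoskeleton **23**, 145 (1992).

[2] T. Höfer *et al.*, Appl. Math. Lett. **7**(2), 1 (1994).

[3] R. E. Goldstein, Phys. Rev. Lett. **77**, 775 (1996).

[4] Y. Dolak and C. Schmeiser, J. Math. Biol. **51**, 595 (2005); R. Erban and H. G. Othmer, arXiv:q-bio/0601048.

[5] M. Iwasa and R. Ishiwata, arXiv:1110.5481.

[6] M. Skoge *et al.*, Proc. Natl. Acad. Sci. USA **111**, 14448 (2014); R. Karmakar *et al.*, Phys. Rev. E **103**, 012402 (2021).

[7] A. Nakajima, S. Ishihara, D. Imoto, and S. Sawai, Nat. Commun. **5**, 5367 (2014).

[8] A. Geiseler, P. Hänggi, F. Marchesoni, C. Mulhern, and S. Savel'ev, Phys. Rev. E **94**, 012613 (2016).

[9] S. D. Mandal and S. Chatterjee, arXiv:2506.04702.

[10] U. Töpfer *et al.*, arXiv:2611.18341.

[11] A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems* (Cambridge University Press, 1995), Sec. 14.1.

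[12] K. M. Jansons and G. D. Lythe, Phys. Rev. Lett. **81**, 3136 (1998).

[13] J. C. Willems, Arch. Ration. Mech. Anal. **45**, 321 (1972).

[14] G. Zames and P. L. Falb, SIAM J. Control **6**, 89 (1968).
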